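# Optimal test of quantum nonlocality for cavity fields with atoms of unknown velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell's inequality for two cavity fields can be tested with classical driving fields and off-resonant atoms. We show that these tools reach the quantum limit even when the atomic velocities are random, unknown and spread over an arbitrarily wide range. Every pure state of Schmidt rank two with real Fock amplitudes approaches its maximal violation, with no run discarded. In particular, all N00N states approach $2\sqrt2$. Every entangled pure state with a fixed photon-number sum or difference also violates the inequality. If an event-ready signal is allowed, the same tools approach the optimum for every pure or mixed state.

## I. INTRODUCTION

Atoms crossing two high-$Q$ cavities can leave the cavity fields entangled. The simplest example is the $N=1$ member of the N00N family

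$$|\Psi_N\rangle=\frac{1}{\sqrt2}\left(|N,0\rangle+e^{i\varphi_0}|0,N\rangle\right).\tag{1}$$

Davidovich *et al.* [1] proposed a way to prepare superpositions of the coherent states $|\alpha,0\rangle$ and $|0,\alpha\rangle$.

Kim and Lee [2] showed how to test the nonlocality of such fields. Each field is displaced, and an off-resonant atom reads its parity, as in the test of Banaszek and Wódkiewicz [3]. For $N=1$ their Bell function has modulus 2.19. They estimated that a 5% velocity spread lowers it by about 0.06.

Later work raised the violation for ideal detectors. For $N=1$, displacement and vacuum detection give 2.688 [4,5], and added squeezing gives about 2.78 [5]. Displaced parity gives up to 2.32 for the two-mode squeezed vacuum [6]. For $N\ge2$, numerical searches found no violation with parity, although vacuum detection gives one [7]. Recently, numerically optimized adaptive receivers have come close to the quantum maximum for cat and grid states [8].

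The maximum is known to be accessible with other hardware. Calibrated number-selective gates give full control of a cavity [9]. Closest to our work, Takeoka, Sasaki and Lütkenhaus [10] discriminate two orthogonal optical states using beam splitters, displacements, absorbing counters and feedforward. We borrow their principle, due to Walgate *et al.* [11], of keeping the two states orthogonal after each partial measurement. Their measurement ends because the field is used up. Off-resonant atoms absorb nothing, and each has a different unknown coupling, so another mechanism is needed.

In this paper we use only displacements and off-resonant atoms, applied in sequence with local feedback. For any velocity distribution on a finite interval of positive velocities, we prove the following.

1. Every pure state of Schmidt rank two with real Fock amplitudes comes arbitrarily close to its quantum maximum, without postselection.
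2. Every entangled pure state with a fixed photon-number sum or difference violates Bell's inequality, without postselection.
3. In an event-ready test, every state comes arbitrarily close to the best value allowed by arbitrary local filters and measurements. This value is $2\sqrt2$ for every entangled pure state.

## II. BELL'S INEQUALITY BY STATE DISCRIMINATION

For outcomes $a_x,b_y=\pm1$ at cavities $a$ and $b$, local theories obey [12]

$$|B|\equiv|\langle a_0b_0+a_0b_1+a_1b_0-a_1b_1\rangle|\le2.\tag{2}$$

For a state with Schmidt form $\sqrt p\,|u_0,u'_0\rangle+\sqrt{1-p}\,|u_1,u'_1\rangle$, the maximum over all measurements is [13]

$$B_{\max}=2\sqrt{1+4p(1-p)}.\tag{3}$$

It is attained in bases made of real combinations of the Schmidt vectors.

For two vectors $\phi,\chi$ of one mode, with Fock amplitudes $\phi_n,\chi_n$, define

$$c_n=\phi_n^*\chi_n,\qquad \mu_n=|\phi_n|^2+|\chi_n|^2.\tag{4}$$

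We call the pair *real* if all $c_n$ are real for some choice of the overall phase of $\chi$. A two-mode state with real amplitudes has real Schmidt vectors, so the optimal bases above are real pairs. Every orthogonal pair supported on two Fock levels is also real.

Suppose a measurement tells two orthonormal vectors apart with error probabilities at most $\epsilon$. Its positive operator $\hat F$ for the answer "$\phi$" then satisfies $|\langle\phi|\hat F|\chi\rangle|\le\sqrt\epsilon$. On their span, $\hat F$ is within $\epsilon+\sqrt\epsilon$ of $|\phi\rangle\langle\phi|$. To approach Eq. (3), it therefore suffices to discriminate real orthogonal pairs.

## III. STATE DISCRIMINATION IN CAVITY QED

### A. Atoms of unknown velocity

We use the interaction of Ref. [2]. Between two $\pi/2$ pulses, the atomic states $e$ and $g$ acquire the factors $e^{-i\theta(\hat n+1)}$ and $e^{i\theta\hat n}$. Let $\eta$ be the Ramsey phase. Up to irrelevant phases, detection in $e$ (a "click") or in $g$ multiplies the field by the sine or the cosine, respectively, of $\theta(\hat n+\frac12)+\eta/2$.

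Write $\theta=s\xi$, where $s$ is set by the detuning and $\xi\propto1/v$. A bar denotes the velocity average, and we normalize $\overline{\xi^2}=1$. The velocities are independent. Their distribution is known, but their individual values are not.

A static Stark field along the flight path adds a Ramsey phase that is also proportional to $1/v$. We can thus set $\eta=-(2\nu+1)\theta$ for any real $\nu$ without knowing $v$. The two field operators become

$$\hat M_e=\sin[s\xi(\hat n-\nu)],\qquad \hat M_g=\cos[s\xi(\hat n-\nu)].\tag{5}$$

A *protocol* is a finite sequence of displacements and atoms at one cavity. Its parameters may depend on earlier clicks at that cavity.

For unnormalized states $\rho,\sigma$, define

$$\mathcal E(\rho,\sigma)=\inf_{\hat F}\ \mathrm{Tr}\big[\rho(1-\hat F)+\sigma\hat F\big],\tag{6}$$

where $\hat F$ runs over the measurement operators of protocols. For pure states we write $\mathcal E(\phi,\chi)$. Four properties follow from the definition:

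- $\mathcal E$ scales linearly when $\rho$ and $\sigma$ are scaled together.
- It is invariant under displacements.
- It changes by at most $\|\Delta\rho\|_1+\|\Delta\sigma\|_1$ when the states change.
- It is at most the sum of its values on the unnormalized branches produced by an atom.

The atoms can also count photons [14]. For $\nu=0$ and small $s$, the click probability increases strictly with $n$ up to any chosen cutoff. The click frequency then identifies $n$, so

$$\mathcal E(\phi,\chi)\le\sum_n\min(|\phi_n|^2,|\chi_n|^2)\le\sum_n|c_n|.\tag{7}$$

We show in three steps that $\mathcal E$ vanishes for every real orthogonal pair.

### B. Adjacent photon numbers

There is an $s_*>0$ with $\overline{\cos2s_*\xi}=0$. Otherwise this average would be positive for all $s$, and the left side of

$$\int_0^S\Big(1-\frac sS\Big)\overline{\cos2s\xi}\,ds=\overline{\frac{\sin^2S\xi}{2S\xi^2}}$$

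would increase with $S$, whereas the right side tends to zero. For a narrow distribution we may take $s_*\approx\pi/4$.

Let $\hat P$ project on $|j\rangle$ and $|j+1\rangle$, and choose $s=s_*$, $\nu=j+\frac12$. After each click, reverse the sign of all later displacements. This is equivalent to applying $(-1)^{\hat n}$ after the click. Each atom then acts as a channel $\mathcal G$ that multiplies $\rho_{nm}$ by

$$G_{nm}=\begin{cases}\overline{\cos[s_*\xi(n-m)]},& n-m\ \text{even},\\[2pt] \overline{\cos[s_*\xi(n+m-2j-1)]},& n-m\ \text{odd}.\end{cases}\tag{8}$$

Inside the two-level block, $G_{nm}=1$ exactly, whatever the velocities. Between the block and the levels $j-2,\ j-1,\ j+2,\ j+3$, we have $G_{nm}=0$.

This gives a velocity-independent form of the Zeno dynamics known from number-selective blockade [15]. Put $\hat X=e^{i\kappa}\hat a^\dagger-e^{-i\kappa}\hat a$ and $\hat X_0=\hat P\hat X\hat P$. Let $\rho$ be supported in the block, possibly entangled with the other cavity. Equation (8) gives $\mathcal G([\hat X,\rho])=[\hat X_0,\rho]$, so Taylor's theorem yields

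$$\big\|\mathcal G(e^{\beta\hat X}\rho e^{-\beta\hat X})-e^{\beta\hat X_0}\rho e^{-\beta\hat X_0}\big\|_1\le C_j\beta^2.\tag{9}$$

Here $C_j=\|\hat X^2\hat P\|+\|\hat X\hat P\|^2+2\|\hat X_0\|^2$. In particular, $C_0=\sqrt{15}+5<9$.

Apply $K$ displacements with $\beta=-\omega/(K\sqrt{j+1})$, each followed by one atom. Up to a trace-norm error $C_j\omega^2/K$, this is the rotation that takes $\cos\omega|j\rangle+e^{i\kappa}\sin\omega|j+1\rangle$ to $|j\rangle$.

Then send $K'$ atoms with $s=s_*$ and $\nu=j$. Level $j$ never clicks, and level $j+1$ stays silent with probability $2^{-K'}$. Hence $\mathcal E=0$ for orthogonal pairs on adjacent levels.

### C. Reduction to two photon numbers

Let $\phi,\chi$ be a real orthogonal pair. For a bounded real sequence $f$, write $e(f)=\mathcal E(f_{\hat n}\phi,f_{\hat n}\chi)$. Call $f$ *elementary* if it has at most two nonzero entries and $\sum f_n^2c_n=0$. We prove that, for any numbers $k_n\ge0$,

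$$e(f)\le\sum_nk_nf_n^2\ \text{ for all elementary }f\quad\Longrightarrow\quad\mathcal E(\phi,\chi)\le\sum_nk_n.\tag{10}$$

It suffices to treat pairs supported on $n\le d$. Indeed, we can truncate and then slightly reduce the weights on the levels where $c_n$ has one sign. This gives finitely supported sequences $0\le g_n\le1$ with $g_n\to1$ and $\sum g_n^2c_n=0$. The pairs $(g_{\hat n}\phi,g_{\hat n}\chi)$ inherit the hypothesis, and $\mathcal E$ is continuous. We also omit levels with $\mu_n=0$ and normalize $\sum\mu_n=1$.

Define

$$w(f)=\sum_n\mu_nf_n^2,\qquad\pi_n=\frac{\mu_nf_n^2}{w(f)},\qquad\gamma_n=\frac{c_n}{\mu_n}\in[-\tfrac12,\tfrac12].$$

We write $\pi(\cdot)$ and $\mathrm{Cov}$ for the mean and covariance in the distribution $\pi$.

The function $\Delta(f)=[e(f)-\sum k_nf_n^2]/w(f)$ is scale invariant, continuous and at most 1. It is nonpositive for elementary $f$. Fix $\epsilon>0$. By compactness there is $0<\delta\le\epsilon$ such that $\Delta\le\epsilon$ whenever

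$$\text{at most two levels have }\pi_n\ge\delta,\quad\text{and}\quad|\pi(\gamma)|<\delta.\tag{11}$$

We drive the pair into this set with weakly coupled atoms. Take $s=\sqrt t$ and $L_n=n-\nu$ with $|\nu|\le R$, where $R>d$. Expanding Eq. (5) shows that, up to a trace-norm error $O(t^2)w(f)$, an atom splits $f$ into the two pure branches

$$\sqrt t\,Lf\qquad\text{and}\qquad\sqrt{1-tL^2}\,f.\tag{12}$$

Starting from $f=1$, these splittings form a tree whose leaves satisfy $\sum_{\rm leaves}f_n^2=1$. With branch probabilities $w(f)$, every mean $\pi(h)$ is a martingale. Its conditional variance in one step is

$$\frac{t\,\mathrm{Cov}(h,L^2)^2}{\pi(L^2)\,[1-t\,\pi(L^2)]}.\tag{13}$$

We take $t$ small enough that the bracket exceeds $\frac12$.

At each step, choose $\nu\in[-R,R]$ to annul the affine function

$$\mathrm{Cov}(\gamma,L^2)=\mathrm{Cov}(\gamma,n^2)-2\nu\,\mathrm{Cov}(\gamma,n).$$

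If it has no zero there, choose the endpoint where its modulus is smaller. That modulus is at most $|\mathrm{Cov}(\gamma,n^2)|\le d^2$. In both cases, the one-step variance of $\pi(\gamma)$ is at most $2td^4/(R-d)^2$.

Continue while three levels have $\pi_n\ge\delta$. Two of them lie on the same side of $\nu$. Let $b\ge1$ be the larger of their values of $|L_n|$. Their values of $L_n^2$ differ by at least $b$, so one of them has $|L_n^2-\pi(L^2)|\ge b/2$. Also $\pi(L^2)\le(b+d)^2\le(d+1)^2b^2$.

Apply Eq. (13) to the indicator of that level. It shows that $\sum\pi_n^2$ grows on average by at least $t/T$ per step, where $T=4(d+1)^2/\delta^2$. Since $\sum\pi_n^2\le1$, the mean number of steps is at most $T/t$.

Cut the tree after $\lceil T/(t\delta)\rceil$ steps. The process has then stopped with probability at least $1-\delta$. Initially $\pi(\gamma)=0$, so its final mean square is at most $2Td^4/(R-d)^2$. Choose $R$ to make this less than $\delta^3$. Condition (11) then holds with probability at least $1-2\delta$, and

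$$\mathcal E(\phi,\chi)\le\sum_{\rm leaves}e(f)+O(t)\le\sum_nk_n+3\epsilon+O(t).$$

Letting $t\to0$ and then $\epsilon\to0$ proves Eq. (10).

### D. Two arbitrary photon numbers

Small displacements alternated with this reduction make the two levels perform a random walk, which ends when they become adjacent. We make this precise by a maximum principle.

Let $H_l=\sum_{k=1}^l1/k$ and $V_l=\sqrt{H_l}$. Since $(l+1)H_{l+1}+lH_{l-1}=(2l+1)H_l$, strict concavity gives

$$D_l\equiv(l+1)V_{l+1}+lV_{l-1}-(2l+1)V_l<0\qquad(l\ge1).\tag{14}$$

Consider all orthogonal pairs on two levels $j<l$ with $\sum\mu_n=1$. Suppose that one of them has $\mathcal E>0$. Then, for a small $\lambda>0$, the function $\mathcal E-\lambda V_l|c_l|$ is positive somewhere.

By Eq. (7), this function is at most $|c_l|(2-\lambda V_l)$, so it can be positive for only finitely many $l$. By compactness it attains a maximum $M>0$. Thus every orthogonal two-level pair with upper level $l$ obeys

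$$\mathcal E\le M\sum_n\mu_n+\lambda V_l|c_l|.\tag{15}$$

Take a maximizing pair, with $c_l=-c_j=c>0$. By Sec. III B, $l\ge j+2$.

We can choose $\kappa$ so that both vectors, up to a common phase, have real amplitudes $\phi_n,\chi_n$ in the basis $e^{i(n-j)\kappa}|n\rangle$. In that basis $\hat X$ is a real matrix. Displacing by $e^{\beta\hat X}$ therefore gives another real orthogonal pair with the same $\mathcal E$. We mark its quantities with a prime and apply Eq. (10) to it, with $k_n=M\mu'_n+h_n$ and small $\beta>0$.

An elementary $f$ whose terms $f_n^2c'_n$ all vanish has $e(f)=0$ by Eq. (7). Otherwise it has two such terms, of equal modulus and opposite sign.

For levels outside $J=\{j-1,j,j+1,l-1,l,l+1\}$, take $h_n=2|c'_n|$. By Eq. (7), this covers every $f$ that involves such a level. The displaced vectors have norm $O(\beta^2)$ outside $J$, so these $h_n$ sum to $O(\beta^4)$. It remains to treat $f$ supported in $J$.

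*Case $l\ge j+3$.* The $c'_n$ are negative on the lower three levels of $J$ (two if $j=0$). On the upper three, up to $O(\beta^3)$,

$$c'_{l-1}=lc\beta^2,\qquad c'_l=c[1-(2l+1)\beta^2],\qquad c'_{l+1}=(l+1)c\beta^2.\tag{16}$$

Take $h_n=\lambda V_nc'_n$ on the upper levels and $h_n=0$ on the lower ones. Each remaining $f$ contains one level of each kind, so Eq. (15) gives the hypothesis of Eq. (10).

*Case $l=j+2$.* Now $c'_{l+1}$ is as in Eq. (16), while $c'_l$ acquires the extra term

$$\tfrac12\beta^2\sqrt{l(l-1)}\,(\phi_j\chi_l+\phi_l\chi_j).$$

Replacing $\kappa$ by $\kappa+\pi/2$ reverses its sign, so we may take it nonpositive. Put $h_n=\lambda V_nc'_n$ for $n=l,l+1$, and $h_j=h_{j+1}=0$. If $j\ge1$, put

$$h_{j-1}=\lambda V_{l-1}|c'_{j-1}|=\lambda V_{l-1}\,jc\beta^2+O(\beta^3).$$

Equation (15) covers every $f$ whose upper level is $l$ or $l+1$. Adjacent levels have $e(f)=0$. The only other support is $\{j-1,j+1\}$. There Eq. (15) applies with $f_{j+1}^2|c'_{j+1}|=f_{j-1}^2|c'_{j-1}|$, and $h_{j-1}$ covers it.

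In both cases, using $j<l$, Eq. (10) gives

$$M+\lambda cV_l=\mathcal E\le M+\lambda cV_l+\lambda cD_l\beta^2+O(\beta^3).\tag{17}$$

For small $\beta$ this contradicts Eq. (14). Hence $\mathcal E=0$ for all orthogonal two-level pairs. Equation (10) with $k_n=0$ now gives

$$\mathcal E(\phi,\chi)=0\quad\text{for every real orthogonal pair.}\tag{18}$$

No assumption on the photon-number tails was needed.

## IV. MAXIMAL NONLOCALITY OF CAVITY FIELDS

### A. Tests without postselection

Equation (18) and Sec. II prove result 1. The value $2\sqrt2$ is approached by the states (1) for every $N$ and $\varphi_0$. It is also approached by $|\alpha,0\rangle-|0,\alpha\rangle$ and $|\alpha,\alpha\rangle-|-\alpha,-\alpha\rangle$ for every $\alpha\ne0$.

For $N=1$, only Sec. III B is needed. Absorb $\varphi_0$ in the phase of one drive. The ideal correlation for rotation angles $\omega_a,\omega_b$ is then $-\cos2(\omega_a+\omega_b)$. Use the settings $\omega=-\pi/16$ and $3\pi/16$ at both cavities. Each of the four settings occurs twice in $B$, so the rotation errors total at most $360\pi^2/(256K)<14/K$. Including the readout error,

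$$|B|\ge2\sqrt2-\frac{14}{K}-2^{4-K'}.\tag{19}$$

The constants do not depend on the velocity distribution.

Next consider $\sum_n\psi_n|n,m(n)\rangle$ with $m(n)=N\pm n$, and put $p_n=|\psi_n|^2$. Choose $\nu$ midway between two occupied levels of cavity $a$, and use $m(\nu)$ at cavity $b$.

On each pair of levels $\nu\pm r$, the operators (5) are multiples of the identity or of $\mathrm{diag}(1,-1)$, for every velocity. As in Eq. (7), the click frequency identifies $r$ with arbitrarily small error. A long train of atoms thus projects on one pair and preserves its coherence, up to a known sign.

Both cavities find the same $r$ without communicating. They then measure optimally within that pair, using Eq. (18). On an unpaired level both answer $+1$. By Eq. (3), the Bell function approaches

$$B=2\sum_{j<l,\ j+l=2\nu}\sqrt{(p_j+p_l)^2+4p_jp_l}+2\sum_{\rm unpaired}p_n>2.\tag{20}$$

This proves result 2. The use of two-dimensional blocks follows Gisin and Peres [16].

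For example, take the two-mode squeezed vacuum with $p_n=\frac23\,3^{-n}$. The choice $\nu=\frac12$ gives $B=(2+8\sqrt7)/9\approx2.57$, above the parity limit 2.32 for infinite squeezing.

### B. Event-ready tests

In an event-ready test, each cavity is filtered and the run is accepted or rejected before the settings are chosen [17]. Let $B_*(\rho)$ be the supremum of $|B|$ over all local filters and measurements. For an entangled pure state $B_*=2\sqrt2$, because a filter can keep and equalize two Schmidt terms.

Following Masanes [18], we first reduce to qubits. The Bell function is an average over the Kraus branches of the filters, so one Kraus operator per cavity suffices. By continuity we may take finite-dimensional outputs, and then projective measurements. Two binary projective measurements split the space into invariant blocks of dimension at most two, and $B$ is an average over pairs of blocks.

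It therefore suffices to filter each field into the span of $|0\rangle$ and $|1\rangle$, where Sec. III B supplies all projective measurements. We now show that every filter is available.

Call a bounded operator $\hat A$ on one cavity *attainable* if, for every two-cavity state $\rho$, the operator $\hat A\rho\hat A^\dagger$ is a trace-norm limit of positive multiples of accepted outputs of protocols. Each protocol is a bounded map, so such approximations can be composed, the later one being fixed first. Attainable operators are thus closed under products, scalar multiples and bounded strong limits. They include the displacements.

Send $K$ atoms with $\nu=0$ and $s=\sqrt{2\tau/K}$, and accept if none clicks. As $K\to\infty$, this multiplies $\rho_{nm}$ by $e^{-\tau(n^2+m^2)}$. Hence $e^{-\tau\hat n^2}$ is attainable.

If $\hat A$ is this operator times a polynomial in $\hat n$, then $\hat M_e\hat A/s\to\xi(\hat n-\nu)\hat A$ in norm as $s\to0$. The velocity enters only as a scalar factor. Accepting further clicks therefore attains $q(\hat n)e^{-\tau\hat n^2}$ for every polynomial $q$ with only real roots.

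Given $f_0,\dots,f_d>0$, let $q$ be the polynomial of degree $d$ with

$$q(n)=(-1)^nf_ne^{\tau n^2},\qquad 0\le n\le d.\tag{21}$$

It changes sign $d$ times, so all its roots are real. For $n>d$, Lagrange interpolation bounds $|q(n)|e^{-\tau n^2}$ by a constant times $n^de^{-\tau(n^2-d^2)}$. This tends to zero uniformly as $\tau\to\infty$.

Thus $\sum_{n\le d}(-1)^nf_n|n\rangle\langle n|$ is attainable. Products of two such operators give every positive diagonal operator on $n\le d$, including the projector $\hat P_d$. The limit of $(\hat P_de^{\beta\hat X/K}\hat P_d)^K$ then gives $\exp(\beta\hat P_d\hat X\hat P_d)$ on that subspace.

By the Trotter and commutator formulas, we attain the group whose real Lie algebra is generated by $\hat Q_n=|n\rangle\langle n|$ and the operators $\hat P_d\hat X\hat P_d$. The commutator $\hat Y=[\hat Q_n,[\hat Q_{n+1},\hat X]]$ isolates the two matrix elements connecting $n$ and $n+1$. The commutator $[\hat Q_n,\hat Y]$ reverses their relative sign.

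As $\kappa$ varies, we obtain all complex multiples of $|n\rangle\langle n+1|$ and $|n+1\rangle\langle n|$. These generate $\mathrm{sl}(d+1,\mathbb C)$. Scaling and limits give every matrix on $n\le d$, and then every bounded operator. This proves result 3.

## V. REMARKS

We have shown that a velocity spread limits neither the optimal violation in result 1 nor the optimal event-ready violation in result 3. No other apparatus can exceed these values in the corresponding tests.

The constant in Eq. (19) is conservative. For $j=0$, expanding one step to second order with Eq. (8) gives

$$\rho\mapsto\hat W\rho\hat W^\dagger+2\beta^2\rho_{11}|2\rangle\langle2|+O(\beta^3),\qquad\hat W=e^{\beta\hat X_0}\big(1-\beta^2|1\rangle\langle1|\big).$$

The total leak is $O(1/K)$. Since $\mathcal G$ is self-adjoint, Eq. (9) applied to the reversed sequence shows that a leaked field ends in the vacuum with probability $O(1/K)$.

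With ideal vacuum readout, the measurement operator on the block is therefore $\hat W^{\dagger K}|0\rangle\langle0|\hat W^K+O(K^{-2})$. Its trace is

$$1-2\beta^2\sum_{k=1}^K\sin^2k\beta+O(K^{-2})=1-\frac{z(\omega)}K+O(K^{-2}),$$

where $z(\omega)=\omega^2-\frac\omega2\sin2\omega$. Its direction is wrong by $O(1/K)$, which enters only at second order because the settings are optimal. Hence

$$|B|=2\sqrt2\left[1-\frac{z(\pi/16)+z(3\pi/16)}K\right]+O(K^{-2}).\tag{22}$$

The leading deficit is about $0.215/K$ for any velocity spread.

Our model neglects cavity decay, missed atoms, pulse-area errors and Ramsey phase noise that is not proportional to the transit time. These errors accumulate with the number of atoms and will limit that number in an experiment.

We have given an explicit atom count only for adjacent photon numbers. The acceptance probability in Sec. IV B may also be very small. Whether Eq. (18) holds for all complex pairs is left open, since the single parameter $\nu$ in Sec. III C preserves only one real constraint.

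## REFERENCES

[1] L. Davidovich *et al.*, Phys. Rev. Lett. **71**, 2360 (1993).

[2] M. S. Kim and J. Lee, Phys. Rev. A **61**, 042102 (2000); quant-ph/0002074.

[3] K. Banaszek and K. Wódkiewicz, Phys. Rev. Lett. **82**, 2009 (1999).

[4] C. F. Wildfeuer, arXiv:2607.29012.

[5] S.-Y. Lee, J. Park, J. Kim and C. Noh, arXiv:1612.02920.

[6] H. Jeong, W. Son, M. S. Kim, D. Ahn and Č. Brukner, Phys. Rev. A **67**, 012106 (2003).

[7] C. F. Wildfeuer, A. P. Lund and J. P. Dowling, Phys. Rev. A **76**, 052101 (2007).

[8] Ö. Erkılıç, A. Das, S. N. Swain, S. Devitt and T. C. Ralph, arXiv:2609.27640.

[9] S. Krastanov *et al.*, Phys. Rev. A **92**, 040303(R) (2015).

[10] M. Takeoka, M. Sasaki and N. Lütkenhaus, Phys. Rev. Lett. **97**, 040502 (2006).

[11] J. Walgate, A. J. Short, L. Hardy and V. Vedral, Phys. Rev. Lett. **85**, 4972 (2000).

[12] J. F. Clauser, M. A. Horne, A. Shimony and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

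[13] N. Gisin, Phys. Lett. A **154**, 201 (1991); R. Horodecki, P. Horodecki and M. Horodecki, *ibid.* **200**, 340 (1995).

[14] M. Brune *et al.*, Phys. Rev. A **45**, 5193 (1992); C. Guerlin *et al.*, Nature **448**, 889 (2007).

[15] J.-M. Raimond *et al.*, Phys. Rev. Lett. **105**, 213601 (2010); L. Bretheau *et al.*, Science **348**, 776 (2015).

[16] N. Gisin and A. Peres, Phys. Lett. A **162**, 15 (1992).

[17] S. Popescu, Phys. Rev. Lett. **74**, 2619 (1995); N. Gisin, Phys. Lett. A **210**, 151 (1996).

[18] Ll. Masanes, Phys. Rev. Lett. **97**, 050503 (2006).
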